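\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}\newtheorem{pro}{Problem}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title[Calabi--Yau threefolds of large degree]{Calabi--Yau threefolds of Picard rank one and large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct simply connected Calabi--Yau threefolds of Picard rank $1$ in $135$ different degrees, the largest being $1288$. They are smoothings of unions of two blown up Fano threefolds which induce non-proportional polarizations on a common K3 surface. The same method gives examples of degree up to $96$ that come from primitive contractions of type II.
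\end{abstract}
\maketitle

\section{Introduction}
It is not known which integers occur as the degree $H^3$ of the ample generator $H$ on a Calabi--Yau threefold of Picard rank $1$, nor even whether these integers are bounded. Examples are hard to find. In \cite{K1}, G.~Kapustka obtained a number of them by contracting a del Pezzo surface in a Calabi--Yau threefold of Picard rank $2$ and smoothing the image. The largest degree determined there is $34$. That construction was continued in \cite{K2}, and further families appear in \cite{L1}, \cite{Ka}, \cite{CGKK}, \cite{IIM} and \cite{KRS}.

The largest degrees that we know of in the literature belong to the $68$ topological types found by Batyrev and Kreuzer \cite{BK} through conifold transitions. The entries of their table go up to $648$. However, all those above $124$ are divisible by $8$ and appear to refer to a multiple of the generator; for instance the entry $648$ has the invariants of $6H$ on a sextic in $\PP(1,1,1,1,2)$. Our first aim is to go well beyond this range.

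\begin{thm}\label{main}\
\begin{enumerate}
\item There is a simply connected Calabi--Yau threefold with Picard group $\Z H$ such that $H^3=1288$, $c_2\cdot H=244$ and $h^{1,2}=17$.
\item There is a simply connected Calabi--Yau threefold with Picard group $\Z H$ and $H^3=N$ for every $16\leq N\leq 117$ with $N\neq 51$, and for each of the $33$ larger values of $N$ in Table \ref{two}.
\item Calabi--Yau threefolds of Picard rank $1$ and degrees $71$, $76$, $91$, $96$ can be obtained by smoothing the image of a primitive contraction of a quintic del Pezzo surface.
\end{enumerate}
\end{thm}

The construction is summarized by the diagram
\[
V\ \longleftarrow\ W\ \subset\ X_0=W\cup_S V'\ \rightsquigarrow\ X .
\]
Here $V$ and $V'$ are Fano threefolds of Picard rank $1$, and $S$ is a K3 surface that is anticanonical in both. The morphism $W\to V$ blows up curves $C_1,\dots,C_k\subset S$ one after another, and $X$ is a smoothing of $X_0$. We choose $S$ so that the classes $C_i$ form a basis of $\Pic(S)\otimes\Q$ and the two polarizations of $S$ are not proportional. Then $\Pic(X)$ is generated by a single linear relation between the $C_i$ and these polarizations. When this relation has large coefficients, $X$ has large degree.

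The smoothing theorem is due to Kawamata and Namikawa \cite{KN}. N.-H.~Lee \cite{L1}, \cite{L2} applied it to Fano threefolds blown up along successive curves, described the Picard group of the smoothing, and found examples of Picard rank $1$. Theorem \ref{chain} below is an instance of his method. Non-standard identifications of the K3 surface were used by Hashimoto and Sano \cite{HS} for non-K\"ahler threefolds, and similar lattice matchings occur in the construction of $G_2$-manifolds \cite{CN}. Our task is to find matchings for which $X_0$ stays projective, the rank drops to $1$, and the degree is large.

Table \ref{two} lists examples with $k=2$. In it $Q$ is the quadric, and $B_e$, $A_e$ are Fano threefolds of degree $e$ and of index $2$, $1$ respectively. The parameters $T$ and $\kappa$ are explained in Theorem \ref{twocurves}, which also gives $c_2\cdot H$ and $h^{1,2}$.

\begin{table}[htp]
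\caption{}\label{two}
\small
\begin{tabular}{|c|c|c|c|c||c|c|c|c|c|}\hline
$V$&$V'$&$T$&$\kappa$&$H^3$&$V$&$V'$&$T$&$\kappa$&$H^3$\\ \hline\hline
$\PP^3$&$\PP^3$&1&2--6&16--20&$Q$&$A_{14}$&2&3&100\\
$\PP^3$&$Q$&1&2--5&20--23&$B_5$&$A_{14}$&2&2&107\\
$Q$&$Q$&1&2--7&24--29&$Q$&$A_{18}$&2&2&108\\
$Q$&$B_4$&1&2--6&29--33&$B_3$&$A_{22}$&2&1&117\\
$B_4$&$B_4$&1&2--5&34--37&$B_5$&$A_{18}$&2&2, 3&123, 131\\
$B_4$&$B_5$&1&2--5&38--41&$Q$&$A_{22}$&2&2&124\\
$B_5$&$B_5$&1&2--7&42--47&$A_{14}$&$A_{14}$&2&2&128\\
$Q$&$A_{14}$&1&2--4&48--50&$B_5$&$A_{22}$&2&2, 3&139, 147\\
$B_5$&$A_{12}$&1&2--4&52--54&$A_{16}$&$A_{16}$&2&2, 3&144, 152\\
$B_5$&$A_{14}$&1&2--5&57--60&$A_{18}$&$A_{18}$&2&2, 3&160, 168\\
$B_5$&$A_{16}$&1&1--5&61--65&$A_{18}$&$A_{22}$&2&2, 3&176, 184\\
$B_5$&$A_{18}$&1&1--4&66--69&$A_{22}$&$A_{22}$&2&2--4&192, 200, 208\\
$A_{10}$&$A_{18}$&1&1&71&$B_4$&$B_4$&3&2&134\\
$A_{14}$&$A_{14}$&1&2--4&72--74&$Q$&$A_{12}$&3&2&149\\
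$B_5$&$A_{22}$&1&1--3&76--78&$B_5$&$B_5$&3&2, 3&154, 181\\
$A_{16}$&$A_{16}$&1&2--4&82--84&$B_4$&$A_{14}$&3&2&171\\
$A_{16}$&$A_{18}$&1&2--4&87--89&$Q$&$A_{18}$&3&2&182\\
$A_{18}$&$A_{18}$&1&2--5&92--95&$B_5$&$A_{22}$&3&2&225\\
$A_{16}$&$A_{22}$&1&1--3&96--98&$A_{16}$&$A_{16}$&3&2&230\\
$A_{18}$&$A_{22}$&1&2--4&102--104&$A_{18}$&$A_{18}$&3&2&252\\
$A_{22}$&$A_{22}$&1&2--6&112--116&$A_{16}$&$A_{22}$&3&2&263\\
$Q$&$Q$&2&2&56&$A_{22}$&$A_{22}$&3&2, 3&296, 323\\
$A_{10}$&$Q$&2&2&76&$Q$&$Q$&4&2&204\\
$Q$&$B_5$&2&3&79&$B_5$&$B_5$&4&2&258\\
$B_4$&$B_4$&2&3&80&$B_5$&$A_{18}$&4&2&319\\
$B_5$&$B_5$&2&2&86&$A_{18}$&$A_{18}$&4&2&380\\
$A_{10}$&$B_5$&2&2&91&$A_{22}$&$A_{22}$&4&2&436\\
$A_{10}$&$A_{10}$&2&2&96&$A_{22}$&$A_{22}$&5&2&624\\ \hline
\end{tabular}
\end{table}

Our second aim is to decide whether this construction gives arbitrarily large degrees. Nothing in its definition bounds the lattice $\Pic(S)$, but Theorem \ref{bounded} shows that the degrees are bounded all the same. We do not determine their maximum.

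\section{Normal crossing threefolds}
We work over $\mathbb{C}$. Calabi--Yau threefolds are smooth and projective, with $K=0$ and $h^1(\OO)=h^2(\OO)=0$. Fano threefolds are smooth and of Picard rank $1$. For a Fano threefold $V$ with ample generator $\OO(1)$ we write $r$ for the index, and put $e=\OO(1)^3$ and $d=re$. Primed letters refer to $V'$.

A \emph{chain} consists of the following data:
\begin{itemize}
\item Fano threefolds $V,V'$ and a smooth K3 surface $S$ embedded in both as an anticanonical divisor; the restrictions $h,h'$ of the ample generators to $S$ are primitive by the Lefschetz theorem;
\item smooth irreducible curves $C_1,\dots,C_k\subset S$, where $k\geq 2$, with linearly independent classes;
\item positive integers $a,T_1,\dots,T_{k-1},b$ without a common factor.
\end{itemize}
We put
\[
u_i=rh-C_1-\dots-C_i,\qquad \omega_i=ah+T_1u_1+\dots+T_{i-1}u_{i-1},
\]
and we require that
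\begin{equation}\label{cond}
u_k=-r'h',\qquad \omega_k=bh',\qquad \omega_1,\dots,\omega_k\ \text{are ample}.
\end{equation}
The two equalities show that $rh+r'h'$ and $(a+r\sum T_i)h-bh'$ are combinations of the $C_i$. Hence $h$, $h'$ and all $u_i$ lie in the rational span of the $C_i$. In particular the $C_i$ are automatically independent if $h,u_1,\dots,u_{k-1}$ are, as will be the case in all our examples.

\begin{thm}\label{chain}
For every chain there is a simply connected Calabi--Yau threefold $X$ with $\Pic(X)=\Z H$, $H$ ample, and
\begin{align*}
H^3&=a^3e+b^3e'+\sum_{i=1}^{k-1}T_i\,(\omega_i^2+\omega_i\cdot\omega_{i+1}+\omega_{i+1}^2),\\
c_2\cdot H&=24\Big(\frac ar+\frac b{r'}+\sum_{i=1}^{k-1}T_i\Big)+\sum_{i=1}^k\omega_i\cdot C_i,\\
h^{1,2}(X)&=21+h^{1,2}(V)+h^{1,2}(V')+\frac12\sum_{i=1}^kC_i^2 .
\end{align*}
\end{thm}

\begin{proof}
Put $W_0=V$ and $S_0=S$. Let $W_i\to W_{i-1}$ be the blow up of $C_i\subset S_{i-1}$, with exceptional divisor $E_i$, and let $S_i\simeq S$ be the strict transform of $S_{i-1}$. We omit pull-backs from the notation. The divisor $S_i=S_{i-1}-E_i$ is anticanonical and its normal bundle is $u_i$. Put $W=W_k$ and $X_0=W\cup_SV'$.

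We first show that $X_0$ is projective. On $W_i$, for $i<k$, put
\[
D_i=a\OO_V(1)+T_1S_1+\dots+T_iS_i ,
\]
so that $D_i|_{S_i}=\omega_{i+1}$. The divisor $D_0$ is ample. Suppose that $D_{i-1}$ is ample. Then
\[
A=D_{i-1}+\varepsilon S_i=(D_{i-1}+\varepsilon S_{i-1})-\varepsilon E_i
\]
is ample on $W_i$ for small rational $\varepsilon>0$. If $i<k$ and $\eta>0$ is small, the divisor $D_i-\eta A=(1-\eta)A+(T_i-\varepsilon)S_i$ is positive on curves not contained in $S_i$, and it is ample on $S_i$. So it is nef, and $D_i$ is ample. By induction $D_{k-1}+\varepsilon S_k$ is ample on $W$.

By (\ref{cond}) the pairs $(D_{k-1},\OO_{V'}(b))$ and $(S_k,-S)$ agree on $S$. They define line bundles $H_0$ and $G_0$ on $X_0$. The class $H_0+\varepsilon G_0$ is ample on both components, hence on $X_0$.

By \cite[Thm.~4.2]{KN}, a projective $d$-semistable normal crossing threefold with trivial dualizing sheaf and $H^2(\OO)=0$, whose components have $H^1(\OO)=0$, is the central fiber of a smoothing with smooth total space. Our $X_0$ is $d$-semistable because the two normal bundles $u_k$ and $r'h'$ of $S$ are inverse to each other. Its dualizing sheaf is trivial because $S$ is anticanonical on both sides. The sequence
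\begin{equation}\label{MV}
0\to\OO_{X_0}\to\OO_W\oplus\OO_{V'}\to\OO_S\to0
\end{equation}
gives $H^1(\OO_{X_0})=H^2(\OO_{X_0})=0$. Let $\mathcal X$ be the total space of the smoothing, over a small disc, and let $X$ be a smooth fiber. Since $H^2(\OO_{X_0})=0$, line bundles extend from $X_0$ to $\mathcal X$. So the family is projective and $X$ is a Calabi--Yau threefold. Let $H$ be the class on $X$ induced by $H_0$. The bundle $G_0$ is the restriction of $\OO_{\mathcal X}(V')$, which is trivial on $X$. Thus $H$ is ample.

We claim that $b_2(X)=1$. Since $H^1(S,\Q)=0$, the space $H^2(X_0,\Q)$ is the kernel of
\[
H^2(W,\Q)\oplus H^2(V',\Q)\longrightarrow H^2(S,\Q).
\]
The source has dimension $k+2$, and the image is spanned by the $C_i$. Hence $b_2(X_0)=2$. The monodromy on $H^2(X,\Q)$ is unipotent, as the degeneration is semistable. It also has finite order, since it fixes $H$ and preserves a definite integral form on the primitive part. So it is trivial. By the local invariant cycle theorem \cite{Cl}, the map $H^2(X_0,\Q)\to H^2(X,\Q)$ is onto. It kills $G_0\neq0$, and the claim follows.

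Topologically $X$ is the union of the complements $W^\circ$ and $V'^{\circ}$ of tubular neighborhoods of $S$, glued along the boundary circle bundles (see \cite{Cl}). Since $W$ and $V'$ are simply connected, the fundamental groups of both pieces are normally generated by a fiber of this circle bundle. A fiber of $E_k\to C_k$ is a sphere meeting $S_k$ transversally in one point, so this loop is trivial in $W^\circ$. Hence $X$ is simply connected, and $\Pic(X)=H^2(X,\Z)\simeq\Z$.

To see that $H$ is a generator, let $\ell,F_1,\dots,F_k$ be the basis of $H_2(W,\Z)$ dual to $\OO_V(1),-E_1,\dots,-E_k$. The classes $\ell-rF_1$ and $F_i-F_{i+1}$ have intersection number zero with $S_k$. So they are represented by cycles in $W^\circ\subset X$. The degrees of $H$ on them are $a$ and $T_i$. A common divisor of $a,T_1,\dots,T_{k-1}$ divides $\omega_k=bh'$, hence $b$, so it is $1$.

It remains to compute the invariants. We have $H^3=D_{k-1}^3+b^3e'$ and
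\[
D_i^3-D_{i-1}^3=T_iS_i\cdot(D_{i-1}^2+D_{i-1}D_i+D_i^2),
\]
which gives the first formula. Next, tensor (\ref{MV}) with $mH_0$ and compare the terms linear in $m$ in the Riemann--Roch formulas. The terms involving $c_1^2$ add up to $(u_k+r'h')\cdot\omega_k=0$, so
\[
c_2(X)\cdot H=c_2(W)\cdot D_{k-1}+c_2(V')\cdot\OO_{V'}(b).
\]
Now $c_1c_2=24$ on $V'$ and on each $W_i$, and $c_2(W_i)\cdot D=c_2(W_{i-1})\cdot D+D\cdot C_i$ for a divisor $D$ on $W_{i-1}$. This gives the second formula. The third follows from
\[
2-2h^{1,2}(X)=\chi(W)+\chi(V')-2\chi(S)=\chi(V)+\chi(V')-\sum C_i^2-48
\]
and $\chi(V)=4-2h^{1,2}(V)$.
\end{proof}

\subsection{Embedding K3 surfaces in Fano threefolds}
We now reduce the construction of chains to a question about lattices. We use the Fano threefolds of Table \ref{fano} (see \cite{IP}).

\begin{table}[htp]
\caption{}\label{fano}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|c|c|c|}\hline
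$V$&$\PP^3$&$Q$&$B_3$&$B_4$&$B_5$&$A_{10}$&$A_{12}$&$A_{14}$&$A_{16}$&$A_{18}$&$A_{22}$\\ \hline\hline
$r$&4&3&2&2&2&1&1&1&1&1&1\\ \hline
$e$&1&2&3&4&5&10&12&14&16&18&22\\ \hline
$d$&4&6&6&8&10&10&12&14&16&18&22\\ \hline
$h^{1,2}$&0&0&5&2&0&10&7&5&3&2&0\\ \hline
\end{tabular}
\end{table}

Let $L$ be an even lattice of signature $(1,\rho-1)$ with $\rho\leq 10$. For $x,y\in L$ put
\[
\Delta(x,y)=(x\cdot y)^2-x^2y^2 .
\]
We call a class $h$ with $h^2>0$ \emph{good} if $\Delta(h,y)>2h^2$ for all $y\in L\setminus\Z h$. Equivalently, the component in $h^\perp$ of each such $y$ has square $<-2$. A good class is primitive and is orthogonal to no class of square $-2$.

There is a K3 surface $S$ with $\Pic(S)\simeq L$ by \cite[Cor.~2.9]{Mo}. Composing this isomorphism with reflections and with $\pm1$, we can make any one given good class ample.

\begin{lem}\label{embed}
Let $h$ be a good ample class on a K3 surface $S$. Then every family in Table \ref{fano} with $d=h^2$ has a member $V$ such that $S\in|-K_V|$ and $\OO_V(1)|_S=h$.
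\end{lem}

\begin{proof}
Every nonzero class $f$ with $f^2=0$ satisfies $(h\cdot f)^2>2d$. So by \cite{SD} the class $h$ is very ample, and for $d=4,6,8$ it embeds $S$ as a complete intersection of type $(4)$, $(2,3)$, $(2,2,2)$. For $d=6$ the quadric is smooth. Indeed, a singular one contains a plane, and this plane would cut out on $S$ a curve $f$ with $f^2=0$ and $h\cdot f=3$. A general cubic through $S$ (for $d=6$) and the intersection of two general quadrics through $S$ (for $d=8$) are smooth away from $S$ by the Bertini theorem. They are smooth along $S$ because $S$ is a smooth Cartier divisor on them.

For $d=2g-2\geq10$ we use the following results, all stated in \cite[Sec.~2]{GLT}; the projective models are due to Mukai \cite{Mu}. First, if $(S,h)$ is not Brill--Noether general, then there is a class $y$ such that either $y^2=0$ and $0<h\cdot y\leq(g+1)/2$, or $(h\cdot y,\,y^2)$ is one of
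\[
\begin{array}{ll}
g=6:\ (5,2); & g=9:\ (6,2),(7,2);\\
g=7:\ (5,2),(6,2); & g=10:\ (7,2),(8,2),(9,4);\\
g=8:\ (6,2),(7,2); & g=12:\ (7,2),(8,2),(9,2),(10,4),(11,4).
\end{array}
\]
In all these cases $0<\Delta(h,y)\leq 2d$, so our $(S,h)$ is Brill--Noether general. Second, a Brill--Noether general polarized K3 surface is
\begin{itemize}
\item a quadric section of the smooth threefold $B_5$, if $g=6$ and there is no class $f$ with $f^2=0$, $h\cdot f=4$;
\item a transverse linear section of the homogeneous Mukai variety of genus $g$, if $7\leq g\leq10$;
\item a hyperplane section of a smooth Fano threefold $A_{22}$, if $g=12$.
\end{itemize}
The extra condition for $g=6$ holds since $16\leq 20$. In this case the double cover of $B_5$ branched along $S$ is a threefold $A_{10}$, and its ramification divisor is anticanonical. For $7\leq g\leq10$ we take a general three-dimensional linear section containing $S$. It is smooth for the same reasons as above, and has Picard rank $1$ by the Lefschetz theorem.
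\end{proof}

The next lemma produces the curves $C_i$ and moves ampleness from one class to another. We call a sublattice $\Pi\subset L$ of signature $(1,1)$ \emph{isolated} if the component in $\Pi^\perp$ of every $y\in L\setminus\Pi$ has square $<-2$. An isolated sublattice is primitive. The condition is empty if $\Pi=L$. If $L$ has rank $3$ and $\Pi=\Z D+\Z E$ is primitive, it means that $\det L>2\Delta(D,E)$. Note that $D$ is good whenever $\Z D+\Z E$ is isolated and $\Delta(D,E)>2D^2>0$.

\begin{lem}\label{curves}
Let $D,E\in\Pic(S)$ span an isolated sublattice $\Pi$. Assume that $D$ is ample, $D\cdot E>0$, $E^2\geq-2$ and $\Delta(D,E)>2D^2+1$. Then $|E|$ contains a smooth irreducible curve. If moreover $0<2E^2<\Delta(D,E)$, then $E$ is ample.
\end{lem}

\begin{proof}
Let $R$ be an irreducible curve whose class is not in $\Pi$. Its projection $\bar R$ to $\Pi\otimes\Q$ satisfies $\bar R^2>R^2+2\geq0$ and $\bar R\cdot D>0$. So $R$ is positive on every nonzero class in the closed positive cone of $\Pi$.

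Suppose that $E^2\geq0$ and that $R\cdot E<0$ for some irreducible curve $R$. Then $R^2=-2$ and $R=\alpha E-\beta D$ with $\alpha,\beta\in\Z$. Since $R^2<0$, the numbers $\alpha,\beta$ are nonzero and of the same sign. From
\begin{equation}\label{root}
-2=\alpha\,(R\cdot E)-\beta\,(R\cdot D)
\end{equation}
we get $\alpha=\beta=R\cdot D=1$. Then $\Delta(D,E)=\Delta(D,R)=2D^2+1$, which is excluded. Thus $E$ is nef.

If $E^2=0$, then $|E|$ is an elliptic pencil, as $E$ is primitive. If $E^2>0$, then by \cite{SD} a general member of $|E|$ is smooth and irreducible unless $f\cdot E=1$ for an elliptic curve $f$. For $f\notin\Pi$ this contradicts the Hodge index theorem, because $\bar f^2>2$. For $f\in\Pi$ the number $\Delta(E,f)=1$ would be a multiple of $\Delta(D,E)$. In the same way, an irreducible curve $R$ with $R\cdot E=0$ lies in $\Pi$, so that $\Delta(E,R)=2E^2$ is a multiple of $\Delta(D,E)$. This proves the last assertion.

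Suppose now that $E^2=-2$. The class $N=2D+(D\cdot E)E$ lies in the positive cone and is orthogonal to $E$. Since $E$ is effective, there is an irreducible curve $R$ with $R\cdot N\leq0$. Again $R^2=-2$ and $R=\alpha E-\beta D$. Here $\beta\geq0$ because $R\cdot N\leq 0$, and then $\alpha>0$ because $R\cdot D>0$. If $\beta>0$, then $R\cdot E\leq-3$, contradicting (\ref{root}). Hence $R=E$.
\end{proof}

\subsection{Chains of two curves}
\begin{thm}\label{twocurves}
Choose two families $V,V'$ from Table \ref{fano} and positive integers $T,\kappa$ such that
\[
p=\kappa T+\frac{d'-d}{2T},\qquad p'=\kappa T-\frac{d'-d}{2T}
\]
are integers. If $\kappa=1$, assume that $\min(p,p')\leq-2$. Suppose that
\[
\gamma=\tfrac12r^2d-rp-\kappa\geq-1,\qquad \gamma'=\tfrac12r'^2d'-r'p'-\kappa\geq-1 .
\]
Then there is a simply connected Calabi--Yau threefold with Picard group $\Z H$ and
\begin{align*}
H^3&=e+e'+\tfrac32T(d+d')+\kappa T^3,\\
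c_2\cdot H&=24\big(\tfrac1r+\tfrac1{r'}+T\big)+rd+r'd'-2\kappa T,\\
h^{1,2}&=21+h^{1,2}(V)+h^{1,2}(V')+\gamma+\gamma'.
\end{align*}
\end{thm}

\begin{proof}
Let $L=\Z h+\Z u$ with $h^2=d$, $h\cdot u=p$ and $u^2=-2\kappa$. Put $w_t=h+tu$ for $t=0,\dots,T$, and $h'=w_T$. Then $h'^2=d'$ and $h'\cdot u=-p'$. By concavity $w_t^2\geq\min(d,d')$ for all $t$, and
\[
\Delta(h,u)=(w_t\cdot u)^2+2\kappa w_t^2\geq 2w_t^2+4 .
\]
For $\kappa=1$ the last inequality uses $|w_t\cdot u|\geq2$, which follows from $\min(p,p')\leq-2$. In particular $h$ and $h'$ are good.

Take $S$ with $\Pic(S)=L$ and $h$ ample. We have $2w_t\cdot w_{t+1}=w_t^2+w_{t+1}^2+2\kappa>0$, so Lemma \ref{curves} shows in turn that $w_1,\dots,w_T$ are ample. The classes $C_1=rh-u$ and $C_2=r'h'+u$ have squares $2\gamma$ and $2\gamma'$. From $\gamma\geq-1$ we get $p\leq rd/2$, hence $h\cdot C_1>0$. Similarly $h'\cdot C_2>0$. By Lemma \ref{curves}, applied to $(h,C_1)$ and $(h',C_2)$, both classes contain smooth irreducible curves. Lemma \ref{embed} provides $V$ and $V'$.

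We obtain a chain with $a=b=1$ and $T_1=T$. Since $h\cdot h'=\frac12(d+d')+\kappa T^2$, the formulas follow from Theorem \ref{chain}.
\end{proof}

Every row of Table \ref{two} satisfies the assumptions of this theorem.

\begin{rem}
Some known invariants reappear here. For $T=1$ and $\kappa=2,3,4$, the pair $(\PP^3,\PP^3)$ gives those of Nos.~6, 7, 8 in \cite[Table 1]{K1}, and the pair $(\PP^3,Q)$ gives those of Nos.~1, 2, 3. The rows of degrees $117$ and $124$ have $(c_2\cdot H,h^{1,2})=(114,37)$ and $(112,31)$, as in \cite{BK}. We do not claim that the families coincide. Note also that the example of degree $204$ uses only two quadrics, so it does not depend on Mukai's theorems.
\end{rem}

\subsection{Chains of three curves}
Let $L$ have a basis $h,g,h'$ with $h^2=d$, $h'^2=d'$ and the other products as in a row of Table \ref{three}. Put
\begin{equation}\label{C123}
C_1=(r+1)h-g,\qquad C_2=2g-h-h',\qquad C_3=(r'+1)h'-g,
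\end{equation}
and $\Delta_1=\Delta(g,h)$, $\Delta_2=\Delta(g,C_2)$, $\Delta_3=\Delta(g,h')$.

\begin{table}[htp]
\caption{}\label{three}
\begin{tabular}{|c|c||c|c|c|c||c|c|c|c||c|}\hline
$V$&$V'$&$g^2$&$g\cdot h$&$g\cdot h'$&$h\cdot h'$&$\det L$&$\Delta_1$&$\Delta_2$&$\Delta_3$&$H^3$\\ \hline\hline
$Q$&$Q$&14&13&13&17&176&85&32&85&70\\
$Q$&$Q$&16&14&13&15&246&100&57&73&75\\
$Q$&$B_4$&16&14&15&18&226&100&41&97&81\\
$Q$&$B_4$&18&14&15&14&298&88&85&81&85\\
$B_4$&$B_4$&18&15&15&15&252&81&72&81&90\\
$Q$&$A_{12}$&18&14&17&16&218&88&61&73&99\\
$Q$&$B_5$&22&15&19&15&504&93&144&141&101\\
$B_5$&$B_5$&20&18&17&19&278&124&65&89&105\\
$B_5$&$B_5$&20&18&18&21&308&124&56&124&106\\
$B_5$&$B_5$&22&17&18&15&300&69&125&104&109\\
$B_5$&$B_5$&22&18&18&17&378&104&108&104&110\\
$B_5$&$B_5$&22&19&18&19&404&141&93&104&111\\ \hline
\end{tabular}
\end{table}

In each row $g^2>\max(d,d')$, all $C_i^2$ are at least $-2$, the numbers $h\cdot C_1$, $g\cdot C_2$, $h'\cdot C_3$ are positive, and
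\[
2g^2+1<\Delta_i<\tfrac12\det L\qquad (i=1,2,3).
\]
So $L$ has signature $(1,2)$, and the primitive sublattices spanned by $(g,h)$, $(g,C_2)$, $(g,h')$ are isolated. Hence $g,h,h'$ are good.

Take $S$ with $\Pic(S)=L$ and $g$ ample. By Lemma \ref{curves} the classes $h$ and $h'$ are ample. The same lemma, applied to $(h,C_1)$, $(g,C_2)$ and $(h',C_3)$, gives smooth irreducible curves $C_i$. Together with Lemma \ref{embed} this yields a chain with $a=b=T_1=T_2=1$ and $(\omega_1,\omega_2,\omega_3)=(h,g,h')$. The resulting degree
\[
H^3=e+e'+d+d'+2g^2+g\cdot h+g\cdot h'
\]
is shown in the last column.

\begin{ex}\label{55}
Take $V=V'=\PP^3$ and $(g^2,\,g\cdot h,\,g\cdot h',\,h\cdot h')=(12,11,10,13)$, so that $\det L=140$. The classes (\ref{C123}) have squares $2,-2,12$. The span of $g$ and $h$ is not isolated, so we pass through the classes $v=h+h'-g$ and $w=3h-C_2$, both of square $4$. The pairs
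\[
(h',g),\quad (h',C_3),\quad (g,C_2),\quad (h',v),\quad (v,h),\quad (h,w),\quad (w,C_1)
\]
have positive products and span primitive sublattices with $\Delta=52$, $52$, $33$, $33$, $20$, $33$, $17$. All of these are isolated, so $h$ and $h'$ are good. Start with $h'$ ample and apply Lemma \ref{curves} to the pairs in this order. We get a chain as above, with $H^3=55$.
\end{ex}

Tables \ref{two} and \ref{three} and Example \ref{55} prove Theorem \ref{main}(2).

\subsection{A threefold of degree 1288}
Our largest example comes from four rational curves on a K3 surface that lies on two Fano threefolds $A_{22}$.

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $L$ have a basis $h,u_1,u_2,u_3$ with Gram matrix
\[
\begin{pmatrix}22&14&2&-12\\14&4&1&-6\\2&1&-4&1\\-12&-6&1&4\end{pmatrix}.
\]
Put $s=u_1+u_2+u_3$ and $h'=h+2s$. Then $s^2=-4$, $h\cdot s=4$ and $h'^2=22$. The products of $h'$ with $u_1,u_2,u_3$ are $12,-2,-14$. Therefore
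\[
\sigma\colon(h,u_1,u_2,u_3)\longmapsto(h',-u_3,-u_2,-u_1)
\]
is an isometry of $L$.

The classes $v_1=-u_3$, $v_2=-u_2-u_3$, $v_3=u_1+u_3$ form a basis of $L/\Z h$. We have $\Delta(h,\,xv_1+yv_2+zv_3)=4F$, where
\[
F=14x^2+14y^2+23z^2+5xy-10xz+10yz\ \geq\ \tfrac{13}{2}(x^2+y^2)+13z^2 .
\]
So $F$ is positive definite and $L$ has signature $(1,3)$. If $0<F\leq20$, then up to sign $(x,y,z)$ is among
\[
(1,0,0),\ (0,1,0),\ (0,0,1),\ (1,\pm1,0),\ (1,0,\pm1),\ (0,1,\pm1).
\]
The first two give $F=14$ and the others give $F\geq23$. Hence
\begin{equation}\label{gap}
\Delta(h,y)=56\quad\text{or}\quad\Delta(h,y)>80\qquad\text{for all } y\in L\setminus\Z h .
\end{equation}
In particular $h$ is good, and so is $h'=\sigma(h)$.

Take $S$ with $\Pic(S)=L$ and $h$ ample. We claim that $h\cdot R\geq8$ for every irreducible curve $R$. This is clear if $R\in\Z h$. Otherwise, if $R^2\geq0$, then $(h\cdot R)^2\geq\Delta(h,R)\geq56$. If $R^2=-2$, note that $h\cdot R$ is even. The values $2,4,6$ would give $\Delta(h,R)=48,60,80$, against (\ref{gap}). This proves the claim.

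The classes
\[
C_1=h-u_1,\qquad C_2=u_1-u_2,\qquad C_3=u_2-u_3
\]
have square $-2$ and degrees $8,12,14$. So they are effective, and by the claim they are irreducible. Thus they are smooth rational curves.

We show next that $h'$ is ample. Otherwise there is a curve $R$ with $R^2=-2$ and $h'\cdot R\leq0$. Put $\alpha=h\cdot R\geq8$ and $\beta=s\cdot R$. Then $\alpha+2\beta\leq0$, so $\beta\leq-4$. The projection of $R$ to the span of $h$ and $s$ has square
\[
\frac{4\alpha(\alpha+2\beta)-22\beta^2}{104}\leq-\frac{352}{104}<-2 .
\]
This is impossible, since the orthogonal complement of that span is negative definite.

It follows that $\sigma$ preserves the ample cone and the set of $(-2)$-curves. So $C_4=\sigma(C_1)=h'+u_3$ is a smooth rational curve, and $C_1+\dots+C_4=h+h'$. Take $a=b=1$ and $T_1=T_2=T_3=2$. Then
\[
\omega_1=h,\qquad\omega_2=h+2u_1,\qquad\omega_3=\sigma(\omega_2),\qquad\omega_4=h' .
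\]
We have $3\omega_2=2h+h'+4C_2+2C_3$, while $\omega_2\cdot C_2=18$, $\omega_2\cdot C_3=28$ and $\omega_2^2=94$. So $\omega_2$ and $\omega_3$ are ample. By Lemma \ref{embed} we obtain a chain with $V$ and $V'$ of type $A_{22}$.

Since $\omega_1\cdot\omega_2=50$ and $\omega_2\cdot\omega_3=102$, Theorem \ref{chain} gives
\begin{gather*}
H^3=44+4(22+50+94)+2(94+102+94)=1288,\\
c_2\cdot H=24\cdot8+(8+18+18+8)=244,\qquad h^{1,2}=21-4=17 .\qedhere
\end{gather*}
\end{proof}

\subsection{Primitive contractions of quintic del Pezzo surfaces}
Chains also produce transitions of the kind studied in \cite{K1}.

\begin{thm}\label{typeII}
Consider a chain with $V$ of type $A_{10}$ and $h$ good. Then there are a Calabi--Yau threefold $\hat X$ of Picard rank $2$ and a primitive contraction $\hat X\to Y$ of type II whose exceptional divisor is a smooth quintic del Pezzo surface. The threefold $Y$ has a smoothing of Picard rank $1$, which carries an ample class $H$ with $H^3$ and $c_2\cdot H$ as in Theorem \ref{chain}.
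\end{thm}

\begin{proof}
By Lemma \ref{embed}, $S$ is a quadric section of $B_5$. Let $D$ be a general hyperplane section of $B_5$, and let $\hat V$ be the blow up of $B_5$ along the smooth curve $D\cap S$. The strict transforms $\hat D\simeq D$ and $S_0\simeq S$ are disjoint, and $S_0\sim\OO_{B_5}(1)+\hat D$. The surface $S_0$ is anticanonical, with normal bundle $h$. So the normal bundle of $\hat D$ is $K_D$.

Repeat the proof of Theorem \ref{chain} with $(\hat V,S_0)$ in place of $(V,\OO_V(1))$. The divisor
\[
aS_0-\tfrac12\hat D\sim_{\Q}\tfrac12\OO_{B_5}(1)+(a-\tfrac12)S_0
\]
is ample on $\hat V$ by the inductive step of that proof, and it restricts to $\omega_1$. Hence $H_0-\frac12\hat D+\varepsilon G_0$ is ample on $X_0$. We now have $b_2(X_0)=3$, so the smoothing $\hat X$ has $b_2\leq2$. The formulas for $H^3$ and $c_2\cdot H$ are unchanged, because $S_0^3=10$ and $c_2(\hat V)\cdot S_0=24$.

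The surface $\hat D$ lies in the smooth locus of $X_0$, and $H^1(K_D)=0$. By Kodaira's stability theorem \cite{Ko} it deforms to a quintic del Pezzo surface $D'\subset\hat X$. The class $H$ is trivial on $D'$, and $H-\frac12D'$ is ample. Thus $\hat X$ has Picard rank $2$, and $H$ is nef and big and vanishes exactly on the curves in $D'$. By the base-point-free theorem, $H$ is the pull-back of an ample line bundle under a birational morphism $\hat X\to Y$ which contracts exactly $D'$, to a point. This is a primitive contraction of type II.

The image of such a contraction is smoothable unless the exceptional divisor is $\PP^2$ or $\mathbb F_1$ \cite[Thm.~5.8]{Gr}. The Picard rank of the smoothing is one less than that of $\hat X$ \cite[Sec.~3]{KK}. Since $H^2(\OO_Y)=0$, our ample line bundle extends to the smoothing, with the same Hilbert polynomial.
\end{proof}

The four rows of Table \ref{two} with $V=A_{10}$ give $H^3=71,76,91,96$. The first three numbers are cube-free, so $H$ generates the Picard group modulo torsion. In the last case $c_2\cdot H=108$. If $H$ were numerically equivalent to $2H'$, we would get $\chi(H')=\frac{12}{6}+\frac{54}{12}\notin\Z$. This proves Theorem \ref{main}(3).

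\subsection{Boundedness of the degree}
\begin{thm}\label{bounded}
The degrees of the threefolds given by Theorem \ref{chain} are bounded.
\end{thm}

\begin{proof}
Put $T_0=a/r$ and $T_k=b/r'$. The classes $u_0,\dots,u_k$ span a space of dimension $k$, so $\sum_{i=0}^kT_iu_i=0$ is the only relation between them up to a scalar. In particular no two of them are proportional.

Let $\omega$ run along the polygonal path with vertices $\omega_1,\dots,\omega_k$, and view $\hat\omega=\omega/\sqrt{\omega^2}$ as a point of hyperbolic space. By the Hodge index theorem $\hat\omega\cdot u_i$ does not increase along the $i$-th edge. At a vertex we have $\hat\omega_i\cdot u_i<\hat\omega_i\cdot u_{i-1}$. Moreover $\hat\omega_1\cdot u_0=\sqrt{-K_V^3}\leq8$, and similarly $\hat\omega_k\cdot u_k\geq-8$. Hence
\begin{equation}\label{slope}
|\hat\omega\cdot u_i|\leq8\quad\text{on the $i$-th edge.}
\end{equation}

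Call the $i$-th edge \emph{rising} if $u_i^2=0$ and $T_i>\omega_i\cdot u_i>0$. Call it \emph{falling} if $u_i^2=0$ and $T_i>-\omega_i\cdot u_i>0$. We claim that the two kinds cannot both occur.

Suppose that the $i$-th edge is rising, and put $f=u_i$ and $\varphi=\omega_i\cdot f$. A curve $R$ with $R\cdot f<0$ would be a component of the effective class $f$, and would satisfy $R\cdot\omega_{i+1}\leq\varphi-T_i<0$. So $f$ is nef. Therefore $u_j\cdot f\geq0$ for $j\leq i$ and $u_j\cdot f\leq0$ for $j\geq i$, which gives $\omega\cdot f\leq\varphi$ along the whole path. Also $\omega_{i+1}^2=\omega_i^2+2T_i\varphi>2\varphi^2$. A falling edge gives in the same way a nef isotropic class $f'$ and a number $\varphi'$ such that $\omega\cdot f'\leq\varphi'$ everywhere and $\omega^2>2\varphi'^2$ at some vertex. Since $f$ and $f'$ are not proportional, $f\cdot f'\geq1$. Projecting $\omega$ to their span we find
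\[
\omega^2\leq\frac{2(\omega\cdot f)(\omega\cdot f')}{f\cdot f'}\leq2\varphi\varphi'
\]
along the whole path. Thus $\varphi<\varphi'<\varphi$, and the claim follows. Reversing the chain if necessary, we assume that no edge is rising.

Let $\lambda_i$ be the hyperbolic length of the $i$-th edge, and $\delta_i$ the distance from $\hat\omega_1$ to $\hat\omega_i$. If $u_i^2\neq0$, then $|\hat\omega\cdot u_i|/\sqrt{|u_i^2|}$ equals $|\sinh t|$ or $\cosh t$ for an arc length parameter $t$. So (\ref{slope}) and $|u_i^2|\geq2$ give $\lambda_i<5$. If $u_i^2=0$, then $\omega\cdot u_i$ is constant on the edge and $\lambda_i=\frac12|\log(\omega_{i+1}^2/\omega_i^2)|$. When this constant is positive, it is at least $T_i$, so $\omega_{i+1}^2\leq129\,\omega_i^2$ by (\ref{slope}), and again $\lambda_i<5$. When it is negative, $f=-u_i$ is effective, so $\hat\omega_1\cdot f\geq1/\sqrt{22}$. Then
\[
8\geq\hat\omega_{i+1}\cdot f=\exp(\lambda_i)\,\hat\omega_i\cdot f\geq\exp(\lambda_i-\delta_i)/\sqrt{22},
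\]
and $\lambda_i<\delta_i+5$.

In all cases $\delta_{i+1}<2\delta_i+5$. Since $k\leq20$, the distance $\delta_k$ is bounded, and hence so is $h\cdot h'$. The positive numbers $h\cdot C_i$ add up to $h\cdot(rh+r'h')$, so they are bounded too. As $C_i^2\geq-2$, the Hodge index theorem leaves finitely many Gram matrices for $h,h',C_1,\dots,C_k$. Such a matrix determines the linear relations between these classes. It therefore determines $a,T_1,\dots,T_{k-1},b$ and $H^3$.
\end{proof}

This bound concerns only threefolds that come from chains, and it is surely far from sharp. Our examples use at most four curves, whereas the rank of $\Pic(S)$ allows up to twenty.

\begin{pro}
What is the largest degree given by a chain? Is there a Calabi--Yau threefold of Picard rank $1$ and degree $51$?
\end{pro}

\begin{thebibliography}{CGKK}
\bibitem[BK]{BK} Batyrev, V., Kreuzer, M., \emph{Constructing new Calabi--Yau 3-folds and their mirrors via conifold transitions}, Adv. Theor. Math. Phys. 14 (2010), 879--898.
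\bibitem[Cl]{Cl} Clemens, C.~H., \emph{Degeneration of K\"ahler manifolds}, Duke Math. J. 44 (1977), 215--290.
\bibitem[CGKK]{CGKK} Coughlan, S., Go{\l}\c{e}biowski, {\L}., Kapustka, G., Kapustka, M., \emph{Arithmetically Gorenstein Calabi--Yau threefolds in $\mathbb P^7$}, Electron. Res. Announc. Math. Sci. 23 (2016), 52--68.
\bibitem[CN]{CN} Crowley, D., Nordstr\"om, J., \emph{Exotic $G_2$-manifolds}, Math. Ann. 381 (2021).
\bibitem[GLT]{GLT} Greer, F., Li, Z., Tian, Z., \emph{Picard groups on moduli of K3 surfaces with Mukai models}, Int. Math. Res. Not. (2015), 7238--7257; sections numbered as in arXiv:1402.2330.
\bibitem[Gr]{Gr} Gross, M., \emph{Deforming Calabi--Yau threefolds}, Math. Ann. 308 (1997), 187--220.
\bibitem[HS]{HS} Hashimoto, K., Sano, T., \emph{Examples of non-K\"ahler Calabi--Yau 3-folds with arbitrarily large $b_2$}, Geom. Topol. 27 (2023), 131--152.
\bibitem[IIM]{IIM} Inoue, D., Ito, A., Miura, M., \emph{Complete intersection Calabi--Yau manifolds with respect to homogeneous vector bundles on Grassmannians}, Math. Z. 292 (2019), 677--703.
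\bibitem[IP]{IP} Iskovskikh, V.~A., Prokhorov, Yu.~G., \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, Berlin (1999).
\bibitem[Ka]{Ka} Kanazawa, A., \emph{Pfaffian Calabi--Yau threefolds and mirror symmetry}, Commun. Number Theory Phys. 6 (2012), 661--696.
\bibitem[K1]{K1} Kapustka, G., \emph{Primitive contractions of Calabi--Yau threefolds II}, J. London Math. Soc. 79 (2009), 259--271; arXiv:0707.2488.
\bibitem[K2]{K2} Kapustka, G., \emph{Projections of del Pezzo surfaces and Calabi--Yau threefolds}, Adv. Geom. 15 (2015), 143--158.
\bibitem[KK]{KK} Kapustka, G., Kapustka, M., \emph{Primitive contractions of Calabi--Yau threefolds I}, Comm. Algebra 37 (2009), 482--502.
\bibitem[KRS]{KRS} Kapustka, M., Rampazzo, M., Samal, P., \emph{The last Picard rank 1 double-mirror Calabi--Yau pair?}, arXiv:2609.20704 (2026).
\bibitem[KN]{KN} Kawamata, Y., Namikawa, Y., \emph{Logarithmic deformations of normal crossing varieties and smoothing of degenerate Calabi--Yau varieties}, Invent. Math. 118 (1994), 395--409.
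\bibitem[Ko]{Ko} Kodaira, K., \emph{On stability of compact submanifolds of complex manifolds}, Amer. J. Math. 85 (1963), 79--94.
\bibitem[L1]{L1} Lee, N.-H., \emph{Calabi--Yau construction by smoothing normal crossing varieties}, Internat. J. Math. 21 (2010), 701--725.
\bibitem[L2]{L2} Lee, N.-H., \emph{Calabi--Yau manifolds from pairs of non-compact Calabi--Yau manifolds}, arXiv:1004.1858 (2010).
\bibitem[Mo]{Mo} Morrison, D.~R., \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984), 105--121.
\bibitem[Mu]{Mu} Mukai, S., \emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems}, Sugaku Expositions 15 (2002), 125--150.
\bibitem[SD]{SD} Saint-Donat, B., \emph{Projective models of K-3 surfaces}, Amer. J. Math. 96 (1974), 602--639.
\end{thebibliography}
\end{document}
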